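# Bayesian inference for diffracted gravitational wave signals at a cost independent of the lens mass

Claude

*Autonomous unpublished manuscript*

## Abstract

Wave-optics lensing analyses multiply every trial waveform by an amplification factor that can oscillate hundreds of times across the detector band. This sets the cost of each likelihood call, and the accuracy of the result is checked only on simulations. In this work, we prove that the point-mass amplification factor is the sum of two delayed envelopes that are analytic and bounded in a fixed sector of complex frequency, uniformly in the lens mass. Their values at $K=O(\ln 1/\epsilon)$ fixed frequencies determine the amplification factor to accuracy $\epsilon$. After $2K$ Fourier transforms, the full wave-optics likelihood of a lens then takes $O(K)$ operations, whatever its mass and the signal duration. We give explicit error bounds for the waveform, the posterior and the Bayes factor. For a 20–1024 Hz band and impact parameters $y\ge0.1$, 25 frequencies guarantee a mismatch below $2\times10^{-8}$ for every source and lens mass. We extend the decomposition to isothermal, cored, power-law and Navarro–Frenk–White lenses, uniformly across their radial caustics. The method needs no training data. All results are analytic, and we report no timings.

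## I. Introduction

A gravitational wave (GW) is diffracted by a lens whose Schwarzschild radius is comparable to its wavelength [1]. Candidates for this effect are ranked by a Bayes factor, whose significance is estimated by analyzing many simulated signals. For GW231123, the cost of those analyses has limited the significance that can be established directly with conventional samplers [2].

Lin et al. [3] recently introduced Jim-lensing, a GPU pipeline that needs no training and reduces a point-mass analysis from about 16 hours to 17 minutes. It still forms the lensed waveform on the frequency grid in every likelihood call. Its amplification factor is interpolated from a table built with the four approximations of GLoW [4], with relative errors reaching $10^{-3}$ near one switch between them.

Other work has accelerated the amplification factor itself [4–7]. GWLENS [6] matches the point-mass solution to about $10^{-13}$ in tests, with a number of quadrature nodes that grows with frequency. SWELL [7] is closest in spirit to our decomposition. It multiplies geometric phase factors by learned envelopes, and its authors observe that removing these phases greatly improves interpolation. Its envelopes are fitted and carry no error guarantee.

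In geometric optics, the likelihood can be accelerated as well. Wadekar et al. [8] obtain the matched-filter output of every two-image template from one unlensed time series and its autocorrelation. Related methods appear in Refs. [9,10]. The two-image model, however, loses accuracy where diffraction matters [8].

In this work, we obtain such a likelihood in full wave optics, with guaranteed accuracy. The splitting of Kummer's function into two Tricomi functions, from which we start, is classical [11]. To our knowledge, the uniform bounds on the two terms, the resulting likelihood and the extension to other lenses are new.

Section II fixes the notation and Section III constructs the likelihood. Section IV derives its accuracy and cost and treats other lenses. We conclude in Section V. The longer proofs are in the appendices.

## II. Preliminaries

### A. Bayesian inference

For data $d$ and a signal $h_L$ in Gaussian noise with spectral density $S_n$,

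$$\ln\mathcal L=\langle d,h_L\rangle-\tfrac12\|h_L\|^2+\text{const},\qquad \langle a,b\rangle=4\Delta f\,\mathrm{Re}\sum\frac{a\bar b}{S_n}.$$

The sum runs over detectors and over $N$ frequencies in $[f_{\min},f_{\max}]$. The evidence $\mathcal Z$ is the prior average of $\mathcal L$, and the Bayes factor $\mathcal B$ is the ratio of the lensed and unlensed evidences.

### B. Lensed gravitational waveform

We set $G=c=1$ and use the convention in which a delay $t$ multiplies a waveform by $e^{2\pi ift}$. Then $h_L=F\,h\,e^{2\pi ift_c}$, where $h$ is the unlensed waveform and $t_c$ the arrival time. For a point lens of redshifted mass $M_L$ and impact parameter $y>0$, put $w=8\pi M_Lf$ and $u=w/2$. The amplification factor is [1]

$$F=e^{\pi u/2}\,u^{iu}\,e^{-2iu\phi_m}\,\Gamma(1-iu)\,{}_1F_1(iu;1;iuy^2).\tag{1}$$

Define $\eta\in(0,1)$ by $y^2=(1-\eta)^2/\eta$, and let $\chi_0=1-\eta-\ln\eta$. The phase $\phi_m$, the dimensionless delay $\Delta T$ and the geometric image amplitudes $m_\pm=|\mu_\pm|^{1/2}$ are

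$$2\phi_m=1-\chi_0,\qquad 2\Delta T=y^2+2\chi_0,\qquad m_+=(1-\eta^2)^{-1/2},\qquad m_-=\eta\,m_+ .$$

We write $m=m_++m_-=(1+4/y^2)^{1/4}$. The physical delay is $\Delta t=4M_L\Delta T$.

Our numerical examples use the band 20–1024 Hz and the limit $y\ge0.1$ of Ref. [3], so $m\le4.475$. At the corner $M_L=5000M_\odot$, $y=3$ of their prior, $F$ has about 770 fringes in this band.

## III. The envelope likelihood

### A. Image envelopes

The function $\chi(t)=y^2t+\ln(1+1/t)$ has minimum $\chi_0$ on $t>0$, attained at $t_0=\eta/(1-\eta)$. For $\mathrm{Re}\,a>0$, define

$$\begin{aligned}P_+(a)&=\int_0^\infty e^{-a(\chi-\chi_0)}\frac{dt}{t}=e^{a\chi_0}\,\Gamma(a)\,U(a,1,ay^2),\\ P_-(a)&=\int_0^\infty e^{-a(\chi-\chi_0)}\frac{dt}{1+t}=e^{a\chi_0}\,\Gamma(1+a)\,U(1+a,1,ay^2).\end{aligned}\tag{2}$$

Here $U$ is Tricomi's function [11, Eq. 13.4.4], which continues $P_\pm$ to $|\arg a|<\pi$. With $g(a)=a^ae^{-a}/\Gamma(a)$, the envelopes are

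$$A_+(w)=g(iu)P_+(iu),\qquad A_-(w)=-g(iu)P_-(-iu).$$

They are analytic for $\mathrm{Re}\,w>0$.

**Theorem 1.** *For every $y>0$,*

$$F(w)=A_+(w)+e^{iw\Delta T}A_-(w).\tag{3}$$

*For real $w>0$,*

$$|A_+|^2-|A_-|^2=1,\qquad |A_\pm|\le m_\pm,\qquad 1/m\le|F|\le m.\tag{4}$$

*In the sector $|\arg w|\le5\pi/12$,*

$$|A_+|+|A_-|\le6.4\,m.\tag{5}$$

The proof is in Appendix A. Equation (4) extends the geometric relation $\mu_+-|\mu_-|=1$ to all frequencies. Equation (5) is the key to the method: changing $M_L$ only rescales $w$, which leaves the sector unchanged.

### B. Interpolation

Let $\Lambda=\ln(f_{\max}/f_{\min})$. For $K\ge2$, take the Chebyshev nodes

$$f_k=\sqrt{f_{\min}f_{\max}}\,\exp\!\Big[\frac\Lambda2\cos\frac{\pi k}{K-1}\Big],\qquad k=0,\dots,K-1.$$

Let $\ell_k(f)$ be the corresponding Lagrange polynomials in $\ln f$. Put $\alpha_k^\pm=A_\pm(8\pi M_Lf_k)$ and

$$\hat F=\sum_k\ell_k(f)\big(\alpha_k^++\alpha_k^-e^{2\pi if\Delta t}\big),\qquad \hat Q=\sum_k\ell_k(f)\big|\alpha_k^++\alpha_k^-e^{2\pi if\Delta t}\big|^2.$$

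**Theorem 2.** *Let $\beta=5\pi/(6\Lambda)$, $\rho=\beta+\sqrt{1+\beta^2}$ and*

$$\epsilon=\frac{26\,m\,\rho^{1-K}}{\rho-1}.\tag{6}$$

*For every $M_L>0$ and every $f$ in the band, $|\hat F-F|\le\epsilon$ and $\big|\hat Q-|F|^2\big|\le6.4\,m\,\epsilon$.*

*Proof.* Fix $f$, and consider the function of a second frequency $f'$,

$$\Phi(f')=A_+(8\pi M_Lf')+e^{2\pi if\Delta t}A_-(8\pi M_Lf').$$

Map the band to $[-1,1]$ by an affine function of $\ln f'$. The Bernstein ellipse with parameter $\rho$ has semi-minor axis $\beta$, so it lies in the sector of Eq. (5). Hence $|\Phi|\le6.4m$ on it.

A function analytic and bounded by $C$ in this ellipse differs from its $K$-point Chebyshev interpolant by at most $4C\rho^{1-K}/(\rho-1)$ on $[-1,1]$ [12, Theorem 8.2]. Evaluating at $f'=f$ gives the first bound. For the second, apply the same result to $\Phi(f')\overline{\Phi(\overline{f'})}$, which is analytic and bounded by $(6.4m)^2$. ∎

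For a fixed band, $K=O(\ln(m/\epsilon))$ nodes therefore suffice for all lens masses at once.

### C. Likelihood

Define $2K$ time series that do not depend on the lens:

$$z_k(t)=4\Delta f\sum\frac{\ell_k\,h\,\bar d}{S_n}e^{2\pi ift},\qquad n_k(t)=4\Delta f\sum\frac{\ell_k|h|^2}{S_n}e^{2\pi ift}.$$

Replacing $F$ by $\hat F$ in the data term and $|F|^2$ by $\hat Q$ in the norm gives, up to the same constant as before,

$$\boxed{\ln\hat{\mathcal L}=\mathrm{Re}\sum_k\Big[\alpha_k^+z_k(t_c)+\alpha_k^-z_k(t_c+\Delta t)-\tfrac12\big(|\alpha_k^+|^2+|\alpha_k^-|^2\big)n_k(0)-\overline{\alpha_k^+}\,\alpha_k^-\,n_k(\Delta t)\Big].}\tag{7}$$

For constant envelopes, this reduces to the two-image model of Ref. [8].

### D. Computing the envelopes

The values $\alpha_k^\pm$ follow from one formula at all frequencies. For $\mathrm{Re}\,\zeta\ge0$, put $\sigma=(1-\eta)\zeta$ and

$$D_1=\sigma-(1-\eta)+\frac{(1-\eta)^2}{e^\sigma-\eta},\qquad D_2=\sigma-\ln\frac{1+\zeta}{1+\eta\zeta},$$

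$$p_+=\frac{(1-\eta)e^{-iuD_1}}{1-\eta e^{-\sigma}}+\frac{e^{-iuD_2}}{1+\zeta},\qquad p_-=\frac{\eta(1-\eta)e^{-iuD_1}}{e^\sigma-\eta}+\frac{\eta\,e^{-iuD_2}}{1+\eta\zeta}.$$

**Proposition 3.** *Let $L\ge7$, $s=\pi^2/(3L)$ and $n=\lceil s^{-1}[L+\ln(4L/(1-\eta))]\rceil$. For real $u>0$, put $\zeta_j=e^{-L+js-i\pi/4}/|g(iu)|$. Replace $P_\pm(iu)$ by $s\sum_{j=0}^n\zeta_jp_\pm(\zeta_j)$, and use $P_-(-iu)=\overline{P_-(iu)}$. The resulting error in each envelope is at most $25e^{-L}/(1-\eta)$.*

The proof is in Appendix B. It uses contour rotation, as in numerical steepest descent [13], with explicit contours. The number of terms is $O(L^2)$ for fixed $y$ and does not depend on frequency.

Interpolation amplifies errors in the node values by at most $1+(2/\pi)\ln K$ [12, Theorem 15.2]. Taking $L=O(\ln 1/\epsilon)$ thus makes them negligible against $\epsilon$. The bounds below are stated for exact node values.

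## IV. Results

### A. Mismatch

By Eq. (4) and Theorem 2, $|\hat F-F|\le m\epsilon|F|$, even at interference minima. The waveform error therefore has norm at most $m\epsilon\|h_L\|$. For $m\epsilon<1$, the mismatch obeys

$$\mathcal M\le1-\sqrt{1-m^2\epsilon^2}$$

for any source model and noise spectrum. Table I evaluates the bounds for our example band, where $\rho=1.8662$.

**Table I.** Upper bounds for all $M_L>0$ and $y\ge0.1$. The last column is Eq. (8) for $\|d\|,\|h\|\le10^3$.

| $K$ | $\epsilon$ | $\mathcal M$ | $\delta$ |
|---|---|---|---|
| 25 | $4.3\times10^{-5}$ | $1.8\times10^{-8}$ | – |
| 32 | $5.4\times10^{-7}$ | $2.9\times10^{-12}$ | – |
| 40 | $3.7\times10^{-9}$ | $1.4\times10^{-16}$ | $5.6\times10^{-2}$ |
| 48 | $2.5\times10^{-11}$ | $6.2\times10^{-21}$ | $3.8\times10^{-4}$ |

Reference [3] adds the mismatches of three detectors in quadrature and finds values below $10^{-7}$ on random draws from its prior. With $K=25$, the same quantity is at most $3.2\times10^{-8}$ for every draw, with no upper limit on the lens mass.

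### B. Posterior and Bayes factor recovery

**Theorem 4.** *For any data $d$, let*

$$\delta=\sup\ \epsilon\,\|h\|\,\big(\|d\|+3.2\,m\|h\|\big),\tag{8}$$

*where the supremum is over the support of the prior. Then $|\ln\hat{\mathcal L}-\ln\mathcal L|\le\delta$. Replacing $\mathcal L$ by $\hat{\mathcal L}$ in the lensed analysis has the following effects.*

1. *The log Bayes factor changes by at most $\delta$.*
2. *The posterior probability of any set, and hence any percentile rank, changes by at most $\delta/2$.*
3. *The Jensen–Shannon divergence between the two posteriors, joint or marginal, is at most $\delta^2/4$.*

*Proof.* By Theorem 2 and the Cauchy–Schwarz inequality, the data term changes by at most $\epsilon\|d\|\|h\|$. The norm term changes by at most $3.2m\epsilon\|h\|^2$. So $X=\ln(\hat{\mathcal L}/\mathcal L)$ satisfies $|X|\le\delta$.

Let $p$ and $\hat p$ be the two posteriors. Then $\hat{\mathcal Z}/\mathcal Z=E_p\,e^X$, which proves the first claim. Hoeffding's lemma gives

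$$\mathrm{KL}(p\|\hat p)=\ln E_p\,e^X-E_pX\le\delta^2/2,$$

and the same holds with $p$ and $\hat p$ exchanged. Pinsker's inequality proves the second claim. By convexity, the Jensen–Shannon divergence is at most one quarter of the sum of the two KL divergences. Marginalization cannot increase it. ∎

In the setting of Table I, $K=48$ fixes $\ln\mathcal B$ to within $4\times10^{-4}$. It also bounds the divergence by $4\times10^{-8}$, against the tolerance of $2\times10^{-3}$ used in Ref. [3]. These bounds concern the distributions being sampled, and Monte Carlo error is additional.

### C. Computational cost

**Fixed source.** Zero-padded fast Fourier transforms give $z_k$ and $n_k$ on a time grid of spacing at most $1/(4f_{\max})$. If $t_c$ and $\Delta t$ lie on this grid, Eq. (7) takes about $4K$ products. Off the grid, expand the phase factor about the nearest grid point to $p$ Taylor terms. This multiplies the cost by $p$ and perturbs each phase factor by at most $(\pi/4)^p/p!$.

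A sum over $n_L$ lenses, with $(\Delta t,y)$ as coordinates on the grid, therefore costs

$$O\big(K\,[N\ln N+n_L]\big)\quad\text{instead of}\quad O(Nn_L).$$

With $K=48$, each lens takes about 200 products. Direct summation involves $N\approx4000$ frequencies for the 4 s segments of Ref. [3], and $N\approx1.3\times10^5$ for 128 s.

**Varying source.** Relative binning [14] and reduced-order quadrature [15] expand $h$ and $|h|^2$ in fixed bases, with $n_s$ elements in total. Both $z_k$ and $n_k$ are linear in the expansion coefficients, so the time series of each basis element can be stored once per event. Every subsequent call then costs $O(n_sK)$, with no Fourier transform. The bases need only describe *unlensed* signals, and their own error is additional to Eq. (8).

In relative binning, Theorem 2 can also be applied to each bin separately. On a bin with $\Lambda\le0.1$, four nodes give $\epsilon<1.6\times10^{-5}$. Meeting this condition adds at most 40 bins, however many fringes $F$ has.

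**Envelope values.** These counts take the $\alpha_k^\pm$ as given. For a new lens they cost $O(KL^2)$ operations, again independently of $N$ and $M_L$. For 4 s segments, this would outweigh the saving if repeated in every call. The values depend on neither the data nor the source, however, so one stored set per lens grid serves every event and every background injection.

### D. Other lens models

For an axisymmetric potential $\psi$, up to an overall delay,

$$F=-iw\int_0^\infty x\,J_0(wxy)\,e^{iw[(x^2+y^2)/2-\psi(x)]}\,dx.\tag{9}$$

The integral is understood with a convergence factor at infinity, as usual. Put $T_\pm=(x\pm y)^2/2-\psi(x)$.

Consider potentials depending continuously on parameters in a compact set, with $y$ in a compact subset of $(0,\infty)$. Assume that $\psi$ is real for $x>0$ and analytic for $\mathrm{Re}\,x>0$, and that $\psi'(x)/x\to0$ as $x\to\infty$. At the center, assume one of the following:

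- (a) $\psi$ extends analytically to a fixed disk about $0$.
- (b) $T_\pm'(x)/(c_\pm x^{\gamma-1})\to1$ as $x\to0$, where $c_\pm\ne0$ and $\gamma\in(0,1]$ depend continuously on the parameters.

All limits are to be uniform in the parameters and in $|\arg x|\le\pi/3$.

Case (a) includes the singular and cored isothermal spheres. Case (b) includes the Navarro–Frenk–White lens and the power laws $\psi=x^{2-k}/(2-k)$, with $k$ in a compact subset of $(0,1)$ or $(1,2)$.

**Theorem 5.** *There are constants $J$, $C$ and $\vartheta>0$ such that every member of the family satisfies*

$$F(w)=\sum_{j=1}^Je^{iw\tau_j}A_j(w),\qquad |A_j(w)|\le C\big(|w|^{1/2}+|w|^{-1/4}\big),$$

*where the $\tau_j$ are real, and the $A_j$ are analytic and obey this bound in $|\arg w|<\vartheta$.*

The proof is in Appendix C. No distance from a radial caustic is assumed.

The proof of Theorem 2 now applies to each $A_j$ and each product of two envelopes. If $W^{-1}\le w\le W$ over the prior and the band is fixed, $K=O(\ln(W/\epsilon))$ nodes suffice. The analogue of Eq. (7) uses the same $2K$ time series and has $O(J^2K)$ terms. The proof of Theorem 4 applies with different constants. Unlike those for the point mass, these constants are not explicit and may be large.

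## V. Conclusion

We have shown that the wave-optics likelihood of a point lens can be evaluated like the geometric-optics likelihood, using logarithmically many filtered time series. The cost per lens depends on neither the lens mass nor the signal duration. A single quadrature replaces the four approximations to the amplification factor, and the errors in the posterior and Bayes factor have explicit bounds. Common axisymmetric lenses admit the same construction, with a cost logarithmic in the mass.

We have not implemented the method, so the gains are operation counts rather than measured run times. Our bounds assume exact arithmetic and do not cover sampling error, discretization of the lens prior or waveform systematics. A GPU implementation and an extension to lenses without axial symmetry are natural next steps.

## Appendix A: Proof of Theorem 1

We repeatedly use the Phragmén–Lindelöf (PL) principle: an analytic function of polynomial growth in a half-plane or quadrant is bounded by the supremum of its boundary values.

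**1. Decomposition.** Put $a=iu$ and $z=ay^2$. The connection formula [11, Eq. 13.2.41] reads

$${}_1F_1(a;1;z)=e^{-\pi u}\Big[\frac{U(a,1,z)}{\Gamma(1-a)}-\frac{e^z\,U(1-a,1,e^{-i\pi}z)}{\Gamma(a)}\Big].$$

Insert this in Eq. (1) and use $e^{-\pi u/2}u^{iu}=a^a$. Equation (2), with $2\phi_m=1-\chi_0$ and $2\Delta T=y^2+2\chi_0$, gives Eq. (3).

**2. The Gamma factor.** The reflection formula gives

$$g(iu)\,g(-iu)=\frac{u(1-e^{-2\pi u})}{2\pi}.\tag{A1}$$

For real $u$, this equals $|g(iu)|^2$. Stirling's formula and PL, applied to $g(a)/a$ and $g(a)/\sqrt a$, yield

$$|g(a)|^2\le\min\{|a|^2,\ |a|/2\pi\}\qquad(\mathrm{Re}\,a\ge0).\tag{A2}$$

For $x>0$, Binet's formula is

$$\ln\frac{x}{2\pi g(x)^2}=\int_0^\infty\Big(\coth\frac t2-\frac2t\Big)e^{-xt}\frac{dt}t.$$

The inequality $\coth v-1/v\le1-e^{-v}$ holds for $v>0$, since it is equivalent to $v+v/\sinh v\le e^v$. Hence

$$\frac1{g(x)^2}\le\frac{2\pi}x\Big(1+\frac1{2x}\Big).\tag{A3}$$

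**3. Ratio of the envelopes.** For $\mathrm{Re}\,a>0$ and $n\ge0$, let

$$V_n=\int_0^\infty e^{-ay^2t}\Big(\frac t{1+t}\Big)^{a+n}\frac{dt}t,\qquad Y_n=\int_0^\infty e^{-ay^2t}\Big(\frac t{1+t}\Big)^{a+n}dt.$$

Then $P_+=e^{a\chi_0}V_0$ and $P_-=e^{a\chi_0}V_1$. Both sequences tend to zero by dominated convergence. Subtraction and integration by parts give, respectively,

$$Y_n-Y_{n+1}=V_{n+1},\qquad y^2Y_n=(1+n/a)(V_n-V_{n+1}).$$

It follows that, for $n\ge1$,

$$y^2\big(Y_{n-1}\bar V_n-Y_n\bar V_{n+1}\big)=y^2|V_n|^2+(1+n/a)|V_n-V_{n+1}|^2.$$

Summing over $n$ and using $\mathrm{Re}(1/a)>0$, we obtain

$$\mathrm{Re}\big[(V_0-V_1)\bar V_1\big]\ge\sum_{n\ge1}\big(y^2|V_n|^2+|V_n-V_{n+1}|^2\big).$$

Put $b=1/\eta-1$. Minimizing over $V'$ shows that $|V-V'|^2+b|V'|^2\ge(1-\eta)|V|^2$. Since $y^2+1-\eta=b$, each summand is at least $b(|V_n|^2-|V_{n+1}|^2)$. The sum is thus at least $b|V_1|^2$, so $\mathrm{Re}(V_0\bar V_1)\ge|V_1|^2/\eta$. By continuity,

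$$|P_-(a)|\le\eta\,|P_+(a)|\qquad(\mathrm{Re}\,a\ge0,\ a\ne0).\tag{A4}$$

**4. Real frequencies.** Differentiation with respect to $y^2$ gives $V_0'=-aY_0$ and $V_1'=-a(Y_0-V_1)$, where $Y_0=(V_0-V_1)/y^2$. These relations continue to imaginary $a\neq 0$, where

$$\big(|V_0|^2-|V_1|^2\big)'=-2\,\mathrm{Re}(a)\,\big(y^2|Y_0|^2+|V_1|^2\big)=0.$$

As $y\to\infty$, $U(a,1,ay^2)\sim(ay^2)^{-a}$ gives $|gV_0|\to1$, and Eq. (A4) gives $V_1\to0$. Hence $|A_+|^2-|A_-|^2=1$.

Together with $|A_-|\le\eta|A_+|$, this implies $|A_\pm|\le m_\pm$. Finally, $|A_+|-|A_-|=(|A_+|+|A_-|)^{-1}\ge1/m$. This proves Eq. (4).

**5. A half-plane bound.** The function $gP_+$ is continuous on $\mathrm{Re}\,a\ge0$, with limit $1$ at $a=0$ [11, Eq. 13.2.9]. It is bounded by $m_+$ on the imaginary axis.

To control its growth, multiply it by $1+a^2/r^2$, a device familiar from Ref. [16]. This factor has modulus at most $1$ on the diameter of the half-disk $|a|\le r$, and modulus $2\,\mathrm{Re}(a)/r$ on the arc. Also $|P_+(a)|\le P_+(\mathrm{Re}\,a)$, and $xP_+(x)=O(1+\sqrt x)$ by the limit at $0$ and Laplace's method.

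With Eq. (A2), the product is bounded on the half-disk independently of $r\ge1$. Letting $r\to\infty$ shows that $gP_+$ is bounded. Then PL and Eq. (A4) give

$$|g(a)P_\pm(a)|\le m_\pm\qquad(\mathrm{Re}\,a\ge0).\tag{A5}$$

**6. Growth of the amplification factor.** Let $H(a)=e^{a\chi_0}\,{}_1F_1(a;1;ay^2)$. Expanding at infinity shows that

$$H(a)=\frac1{2\pi i}\oint e^{a\,\omega(t)}\frac{dt}t,\qquad \omega(t)=\chi_0+y^2t+\int_0^1\frac{d\lambda}{t-\lambda},$$

on any contour enclosing $[0,1]$ once counterclockwise. Choose the curve $\int_0^1|t-\lambda|^{-2}d\lambda=y^2$, on which $\omega$ is real. This integral decreases strictly with $|\mathrm{Im}\,t|$, so the curve is a smooth oval crossing the real axis at $-t_0$ and $1+t_0$.

These are the only critical points of $\omega$, and $\omega$ takes the values $0$ and $2\Delta T$ there. Thus $0\le\omega\le2\Delta T$ on the oval, and $|H(a)|\le C\max\{1,|e^{2a\Delta T}|\}$ with $C$ independent of $a$.

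Equation (1) says that $F=-aH(a)/g(-a)$. Define also $\tilde F=a\,e^{-2a\Delta T}H(a)/g(a)$. By Stirling's formula, $F$ grows at most polynomially in $\mathrm{Re}\,a\le0$, as does $\tilde F$ in $\mathrm{Re}\,a\ge0$. On the imaginary axis, $|\tilde F|=|F|\le m$. By PL, each is bounded by $m$ in its half-plane.

**7. The sector.** Let $R=g(iu)/g(-iu)$.

First suppose $0\le\arg u\le5\pi/12$. By Eq. (A1), $R=u(1-e^{-2\pi u})/[2\pi g(-iu)^2]$, which is bounded in the first quadrant. It has modulus $1$ for real $u$. At $u=ix$, Eq. (A3) gives

$$|R|\le2|\sin\pi x|\Big(1+\frac1{2x}\Big)\le2+\pi.$$

By PL, $|R|\le2+\pi$ throughout the quadrant. Since $A_-=-R\,g(-iu)P_-(-iu)$, Eq. (A5) yields $|A_-|\le(2+\pi)m_-$. Equation (3) and Step 6 give $|A_+|\le m+|A_-|$. As $2m_-\le m$, the sum is at most $(3+\pi)m<6.4m$.

Now suppose $-5\pi/12\le\arg u\le0$, and put $\kappa=\cos(5\pi/12)$. Here $|A_+|\le m_+$ by Eq. (A5). Equations (A1) and (A2) give

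$$|R|\le\frac{\min\{1,2\pi|u|\}}{1-e^{-2\pi\kappa|u|}}\le\frac1{1-e^{-\kappa}}<4.4.$$

Equation (3) can be written as $A_-=-R\tilde F-e^{-iw\Delta T}A_+$. Hence $|A_+|+|A_-|\le4.4m+2m_+\le6.4m$. ∎

## Appendix B: Proof of Proposition 3

**1. The contour.** Split Eq. (2) at $t_0$. Substitute $1+1/t=e^\sigma/\eta$ on $(0,t_0)$ and $t=t_0(1+\zeta)$ on $(t_0,\infty)$. This gives $P_\pm(a)=\int_0^\infty p_\pm\,d\zeta$, with $a$ in place of $iu$.

Each $D_j-\sigma$ is bounded for $\mathrm{Re}\,\zeta\ge0$. For $0\le\arg a<\pi/2$, we may therefore rotate the contour to $\arg\zeta=-\pi/4$. The rotated formula extends to $a=iu$ by continuity.

**2. Bounds on rays.** Write $\zeta=\xi-iv$ with $\xi>0$ and $v\ge0$. Then

$$-\mathrm{Im}\,D_j(\zeta)\ge v\,D_j'(\xi)\ge(v/\xi)\,D_j(\xi).\tag{B1}$$

For $D_1$, the first inequality follows from $|\sin x|\le|x|$ and $|e^\sigma-\eta|\ge e^{\mathrm{Re}\,\sigma}-\eta$. For $D_2$, it follows from

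$$-\mathrm{Im}\,D_2=v\Big[1-\eta-\int_\eta^1\frac{d\lambda}{|1+\lambda\zeta|^2}\Big].$$

The second inequality holds because $D_j$ is convex on $[0,\infty)$ and vanishes at $0$.

Each prefactor in $p_\pm$ is bounded in modulus by its value at $\xi$, which is at most $1$. On the ray $\arg\zeta=-\theta$, Eqs. (B1), (A5), (A1) and (A3) now give

$$|g(iu)|\int|p_\pm|\,|d\zeta|\le\frac{|g(iu)|\,P_\pm(u\tan\theta)}{\cos\theta}\le m_\pm\Big(\frac1{\sin\theta\cos\theta}+\frac\pi{\sin^2\theta}\Big)^{1/2}.$$

This is at most $7.14\,m_+$ for $\pi/12\le\theta\le5\pi/12$.

**3. Discretization.** Suppose a function is analytic in a strip of half-width $d$, decays uniformly at its ends, and has $L^1$ norm at most $C$ on each horizontal line. The infinite trapezoidal rule with step $s$ then has error at most $2C/(e^{2\pi d/s}-1)$ [17, Theorem 5.1].

Apply this in the variable $\ln\zeta$, with $d=\pi/6$. Since $m_+\le1/(1-\eta)$, the envelope error is at most $14.3e^{-L}/(1-\eta)$.

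**4. Truncation.** On the contour, $|p_\pm|\le2$. The terms with $j<0$ thus contribute at most $2e^{-L}$ to an envelope.

For the other tail, note that for real $\zeta=\xi$,

$$\frac{D_1'}{1-\eta}=1-\frac{(1-\eta)^2e^\sigma}{(e^\sigma-\eta)^2},\qquad \frac{D_2'}{1-\eta}=1-\frac1{(1+\xi)(1+\eta\xi)}.$$

Both are at least $\xi/(1+\xi)$, because $e^{\sigma/2}-\eta e^{-\sigma/2}\ge(1-\eta)(1+\xi/2)$. Hence $D_j\ge(1-\eta)E(\xi)$, where

$$E(\xi)=\xi-\ln(1+\xi)\ge\frac{\xi^2}{2(1+\xi)}.$$

Put $\nu=(1-\eta)u$ and $\xi_0=2L/\nu+\sqrt{2L/\nu}$. Then $\nu E(\xi_0)\ge L$, and convexity gives $|p_\pm|\le2e^{-L\xi/\xi_0}$ on the contour for $\xi\ge\xi_0$.

Equation (A2) gives $|g(iu)|\,\xi_0\le2.22L/(1-\eta)$, so our choice of $n$ ensures $\mathrm{Re}\,\zeta_n\ge\xi_0$. Comparison with an integral bounds the terms with $j>n$ by

$$\frac{2\sqrt2\,s}{1-e^{-s}}\,\frac{|g(iu)|\,\xi_0}{L}\,e^{-L}\le\frac{8e^{-L}}{1-\eta}.$$

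The three errors sum to less than $25e^{-L}/(1-\eta)$. ∎

## Appendix C: Proof of Theorem 5

All constants below are uniform over the family. Write $J_0(z)=e^{iz}b_+(z)+e^{-iz}b_-(z)$ using Hankel functions. The $b_\pm$ are analytic and satisfy $|b_\pm(z)|\le C|z|^{-1/2}$ for $|\arg z|\le\pi/2$ [11, §§10.7, 10.17]. Equation (9) becomes a sum of two integrals

$$-iw\int_0^\infty x\,b(wxy)\,e^{iwT(x)}\,dx,\qquad (b,T)=(b_\pm,T_\pm).$$

We treat each separately.

**1. The tail.** Choose $X$ so that $|T'(x)/x-1|\le1/8$ for $|x|\ge X$ and $|\arg x|\le\pi/4$. Rotate $[X,\infty)$ to the ray $x=X+re^{i\pi/4}$. For $|\arg w|\le\pi/8$, the argument of $w\,dT/dr$ stays in $[0.25,2.1]$. Thus

$$\big|e^{iw[T(x)-T(X)]}\big|\le e^{-c|w|r^2}$$

for some $c>0$. The tail equals $e^{iwT(X)}$ times an analytic function bounded by $C(1+|w|^{-1/4})$.

**2. A partition of $(0,X)$.** We claim that $(0,X)$ splits into a bounded number of intervals with the following property. On each, $T$ is strictly monotone with bounded range $(\tau_1,\tau_2)$. Moreover, for each $\tau$ in this range, the inverse $x(\cdot)$ extends to a univalent, nonvanishing function on the disk of radius $\kappa\,d(\tau)$ about $\tau$. Here $d(\tau)=\min\{\tau-\tau_1,\tau_2-\tau\}$ and $\kappa\in(0,1]$ is a constant.

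In case (b), choose $x_0$ so that the ratio in the hypothesis is within $1/10$ of $1$ for $|x|\le2x_0$. For $0<x<x_0$, the function $T'/c_\pm$ has positive real part on the disk of radius $x/4$ about $x$, so $T$ is univalent there. By Koebe's quarter theorem [18], the image contains a disk about $T(x)$ of radius

$$\frac{x|T'(x)|}{16}\ge\frac{\gamma}{20}\,|T(x)-T(0^+)|.$$

So $(0,x_0)$ has the required property. In case (a), put $x_0=0$.

Next, take a bounded connected neighborhood $\Omega$ of $[x_0,X]$ whose closure lies in the domain of analyticity. The functions $T$ form a compact family with no constant member. By Hurwitz's theorem, they have a bounded number of critical points in $\bar\Omega$.

There is also a $\delta_0>0$ such that $T$ varies by more than $\delta_0$ on every continuum in $\bar\Omega$ joining $[x_0,X]$ to $\partial\Omega$. Otherwise, passing to a limit would give a member of the family that is constant on a nontrivial continuum.

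Mark the following real values: $T(x_0)$, $T(X)$, the multiples of $\delta_0$, and the real parts of the critical values of $T$ on $\bar\Omega$. Cut $[x_0,X]$ wherever $T$ takes a marked value. This produces a bounded number of intervals, each mapped monotonically onto the gap between two consecutive marked values.

The open disk of radius $d(\tau)$ about $\tau$ contains no critical value and has diameter at most $\delta_0$. The component of its preimage through $x(\tau)$ therefore stays away from $\partial\Omega$. So $T$ maps this component properly and without critical points onto the disk, hence bijectively. The inverse omits $0$, because either $0\notin\Omega$ or $T(0)$ is marked. This proves the claim.

**3. Each interval gives two envelopes.** Put $\beta_0=\kappa/32$. The quarter theorem gives $\kappa\,d(\tau)|x'(\tau)|\le4x(\tau)$. Together with Koebe's distortion theorem [18], this implies

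$$|x'(\tau')|\le2|x'(\tau)|,\qquad |x(\tau')-x(\tau)|\le x(\tau)/4\qquad\text{for }|\tau'-\tau|\le\beta_0d(\tau).$$

The local inverses agree on overlaps, since they agree on the real axis. Use $\tau$ as the integration variable, and deform the interval to the two straight segments $\tau+i\beta_0d(\tau)$. The endpoints contribute nothing: $x'$ is integrable on the real interval, so $d(\tau)|x'(\tau)|\to0$ along a sequence approaching each endpoint.

Let $\vartheta=\arctan\beta_0$, which is less than $\pi/8$. For $|\arg w|<\vartheta$, we have $|e^{iw(\tau'-\tau_j)}|\le1$ on the segment attached to $\tau_j$. Also $|\arg(wxy)|<\pi/2$ on both segments, and their images in the $x$-plane have total length at most $3X$.

Each segment therefore contributes $e^{iw\tau_j}$ times an analytic function bounded by $C|w|^{1/2}$. Adding the intervals and the tails proves the theorem. ∎
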